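\documentclass[a4paper,USenglish,cleveref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{stmaryrd,mathtools,cmll,xspace}

\newcommand\Nguyen{Nguy{\~{\^e}}n\xspace}
\newcommand\N{\mathbb{N}}
\newcommand\Tree[1]{\mathsf{T}_{#1}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\pp[1]{\langle #1\rangle}
\newcommand\nm[2]{\mathsf{x}^{#1}_{#2}}
\newcommand\up{{\uparrow}}
\newcommand\one{\mathbf{1}}
\newcommand\out{\mathrm{out}}
\newcommand\IM{\mathrm{IM}}
\newcommand\OM{\mathrm{OM}}
\newcommand\THM{\mathsf{THM}}
\newcommand\uTHM{\mathsf{uTHM}}
\newcommand\mtt{\mathsf{MTT}}
\newcommand\mso{\mathsf{MSO}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}
\DeclareMathOperator\rank{rk}
\DeclareMathOperator\Dom{Dom}
\DeclareMathOperator\lab{lab}
\DeclareMathOperator\tr{tr}
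\DeclareMathOperator\val{val}
\DeclareMathOperator\height{height}

\title{Tree-to-tree Hennie machines without game semantics}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\subtitle{(by passing names between neighbors)}
\titlerunning{Tree-to-tree Hennie machines without game semantics}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Transducers}
\keywords{tree transducers, Hennie machines, affine lambda-calculus}

\begin{document}
\maketitle

\begin{abstract}
Dartois, \Nguyen and Peyrat have shown that tree-to-tree Hennie machines, weight-reducing actor-based transducers and affine $\lambda$-transducers with additive branching compute the same functions. Their proof imports a game semantics for recursion schemes. We give a short proof that needs only the normal forms of the simply typed $\lambda$-calculus. Each input node keeps its own transition term, and neighbors exchange addresses of subterms. By affineness, the usable code at a node shrinks with every message that it sends. This bounds the number of visits.

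The same evaluator runs non-affine terms, and its messages can be counted in a normal form. Closure under composition thereby reduces to a substitution and a count. We recover in this way the known closure properties of Hennie machines, without a product construction on machines and without regular lookaround.
\end{abstract}

\section{Introduction}

\emph{Tree-to-tree Hennie machines} ($\THM$s) were introduced by Dartois, \Nguyen and Peyrat~\cite{DNP26}. Such a machine walks on its input tree, writes on the nodes, and forks when it outputs a node with several children. Each process may visit a given node only a bounded number of times. Our subject is the following characterization.

\begin{theorem}[{Dartois, \Nguyen \& Peyrat~\cite[Theorem~7.1]{DNP26}}]\label{thm:main}
For a total function $f$ on ranked trees, the following are equivalent:
\begin{enumerate}
\item $f$ is computed by an affine $\lambda$-transducer with additive branching;
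\item $f$ is computed by a weight-reducing actor-based tree transducer;
\item $f$ is computed by a $\THM$.
\end{enumerate}
\end{theorem}

The other results in their summary~\cite[Figure~1]{DNP26} relate this class to macro tree transducers ($\mtt$s) and to monadic second-order logic ($\mso$). A function $f$ has \emph{linear size-to-height increase} if $\height(f(t))=O(|t|)$, and \emph{linear height increase} if $\height(f(t))=O(\height(t))$.

\begin{theorem}[{\cite[\S\S4, 5, 7.3, 8]{DNP26}}]\label{thm:closure}
The class of total functions computed by $\THM$s:
\begin{enumerate}
\item is closed under postcomposition by Hennie machines that are defined and narrow-visit on the range of the first function;
\item contains the $\mtt$s of linear size-to-height increase;
\item is closed under postcomposition by $\mtt$s of linear height increase;
\item is closed under precomposition by $\mso$ transductions;
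\item is contained in the class of $\mso$ set interpretations.
\end{enumerate}
\end{theorem}

We give an elementary proof of Theorem~\ref{thm:main}, and then show that its main construction also yields items 1--4 of Theorem~\ref{thm:closure}.

\subparagraph{The equivalence.}

The difficult direction leads from terms to machines. In~\cite{DNP26}, which contains the only proof that we know of, it goes through the game semantics of Clairambault and Murawski~\cite{CM19}. Both terms and actors are interpreted as strategies. One then needs to know that every term has the strategy of some finite actor, that this correspondence respects application, that it gives the right tree at base type, and that valid plays never repeat a move. The actors are finally simulated by $\THM$s with regular lookaround, a feature which must in turn be eliminated.

We use none of this. Put the transition terms in $\eta$-long normal form and leave each of them at its input node. To call a term held by a neighbor, a node stores the arguments and sends their addresses. Two observations then suffice.
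\begin{itemize}
\item Evaluation only takes subterms and renames variables, and each variable refers to an \emph{adjacent} node. So control moves along the edges of the input.
\item If the terms are affine, a stored term is called at most once per output branch. So a node cannot send more messages than there are symbols in its initial term.
\end{itemize}
For the direction from machines to terms, we keep the continuation-passing construction of~\cite[\S7.2]{DNP26}, which follows~\cite[\S5]{CM19}. We treat upward and downward moves alike, so that its verification has a single case.

\subparagraph{Composition.}

Item~1 of Theorem~\ref{thm:closure} has the longest proof in~\cite{DNP26}: a composite machine lazily builds linked fragments of the intermediate tree in its memory. However, our evaluator does not need affineness, only a bound on the number of messages per edge, and non-affine $\lambda$-transducers compose by substitution. What remains is to count the messages of the composite, which we do with one identity between normal forms.

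For items 2--4 we also cite normal forms for $\mtt$s (Theorem~\ref{thm:nf}). Those for items 2 and 3 are the ones used in~\cite{DNP26}. Item~5 is included for completeness, with a condensed version of the original argument. We do not revisit the separate result of~\cite[\S9]{DNP26} on the strictness of a composition hierarchy.

\begin{remark}
Our tools have well-known ancestors. The evaluator performs linear head reduction, as does the pointer abstract machine of Danos, Herbelin and Regnier~\cite{DHR96}. Fredriksson and Ghica~\cite{FG14} distribute a Krivine machine over nodes that exchange pointers. Salvati and Walukiewicz~\cite{SW14} use a Krivine machine in place of game semantics for recursion schemes. \Nguyen and Vanoni~\cite{NV25} compile $\lambda$-transducers without `$\with$' to tree-walking transducers by means of another abstract machine, and they compose transducers by substitution. The wrappers of \S\ref{sec:trace} are shaped like higher-order contracts~\cite{FF02}. Our contribution lies in the two observations above and in the counting argument for composition.
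\end{remark}

\subparagraph{Plan of the paper.}

After the definitions of \S\ref{sec:prelim}, we prove Theorem~\ref{thm:main} by translating:
\begin{itemize}
\item actors to $\THM$s in \S\ref{sec:actors};
\item $\lambda$-transducers to actors in \S\ref{sec:names};
\item $\THM$s to $\lambda$-transducers in \S\ref{sec:cps}.
\end{itemize}
The remaining sections concern Theorem~\ref{thm:closure}: composition in \S\ref{sec:comp}, macro tree transducers in \S\ref{sec:mtt}, and set interpretations in \S\ref{sec:msosi}.

\section{Notations \& preliminaries}\label{sec:prelim}

Ranked alphabets are finite and contain a letter of rank $0$. The set of trees over $\Sigma$ is $\Tree\Sigma$, and $\Tree\Sigma[Y]$ also allows leaves labeled in $Y$. A tree $t$ has nodes $\Dom(t)$, root $\varepsilon$, labels $\lab_t(u)$ and subtrees $t|_u$. The \emph{directions} at a node $u$ of rank $k$ are $\up,1,\dots,k$, and $ud$ is the neighbor of $u$ in direction $d$. An \emph{antichain} is a set of nodes none of which is a strict ancestor of another.

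We place an auxiliary node $\star=\varepsilon\up\notin\Dom(t)$ above the root, with a label $\out$ of rank~$1$. For $u\in\Dom(t)$, the \emph{edge $u$} is the one between $u$ and $u\up$. Constants in $O(1)$ never depend on the input tree, its nodes or the run.

\subsection{Machines}

A \emph{tree-generating machine}~\cite{NV25} has a set $\mathsf{Conf}$ of configurations, an initial one, and a partial \emph{step} function $\mathsf{Conf}\rightharpoonup\Tree\Gamma[\mathsf{Conf}]$. Starting from the initial configuration, one repeatedly replaces configuration leaves by their images. If this ends in a tree of $\Tree\Gamma$, that tree is the \emph{output}. A \emph{run}\footnote{These are the branch-outputting runs of~\cite{DNP26}. We need no other kind.} starts from the initial configuration and selects one configuration leaf at each step; it need not be maximal. By K\H{o}nig's lemma, the output exists if and only if no run is infinite and no run gets stuck on an undefined step.

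\begin{definition}[\cite{DNP26}]
An \emph{unrestricted Hennie machine} ($\uTHM$) $\cH$ has finite sets $Q\ni q_{init}$ of states and $M\ni\top$ of memory symbols. Its partial transition function $\delta$ maps $(q,\sigma,m)\in Q\times\Sigma\times M$ to a tree over $\Gamma$ whose leaves may also be triples $(q',m',d)$, with $d\in\{\up,1,\dots,\rank(\sigma)\}$.

A configuration on $t\in\Tree\Sigma$ is a triple $(u,q,\mu)$ with $u\in\Dom(t)$, $q\in Q$ and $\mu\colon\Dom(t)\to M$. The initial one is $(\varepsilon,q_{init},v\mapsto\top)$. A step yields $\delta(q,\lab_t(u),\mu(u))$ with each leaf $(q',m',d)$ replaced by $(ud,q',\mu[u\mapsto m'])$. It is undefined if it moves above the root. The output is written $\sem\cH(t)$.

The machine is \emph{bounded-visit} on $L\subseteq\Tree\Sigma$ if, in runs on inputs from $L$, each node is the position of $O(1)$ configurations. It is \emph{narrow-visit} on $L$ if each antichain contains the position of $O(1)$ configurations. A $\THM$ is a $\uTHM$ that is bounded-visit on $\Tree\Sigma$.
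\end{definition}

\subsection{Terms}

Types are given by $A,B::=o\mid A\multimap B\mid A\with B$. Terms are those of the simply typed $\lambda$-calculus with pairs, reading $\multimap$ as the arrow and $\with$ as the product. Tuples indexed by a finite set $X$ are nested pairs, with projections $\pi_x$, and $A^{\with X}$ is the corresponding power of~$A$. An output letter $\gamma$ of rank $k\geqslant1$ is a constant of type $o^{\with k}\multimap o$, and a letter of rank $0$ has type $o$. This is \emph{additive branching}. We identify the tree $\gamma(s_1,\dots,s_k)$ with the term $\gamma\pp{s_1,\dots,s_k}$. The closed normal terms of type $o$ are then exactly the trees.

A term is \emph{affine} if, in each of its applications $T\,T'$, the terms $T$ and $T'$ have no free variable in common. The components of a pair may share variables. This is precisely typability in the affine system of~\cite{DNP26}. Affineness is preserved by taking subterms, by $\beta$-reduction and by $\eta$-expansion.

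We also write $T\,\pi_i$ for $\pi_i\,T$, so that arguments and projections can be listed together. By $\beta$-normalization followed by $\eta$-expansion, every term can be made \emph{long}, that is, of the form $N$ below, where every $R$ has type $o$:
\[
N::=\lambda x.\,N\mid\pp{N,N}\mid R\qquad
R::=\gamma\pp{R,\dots,R}\mid x\,e_1\dots e_n\qquad
e::=N\mid\pi_1\mid\pi_2.
\]
Closed $\beta\eta$-equal terms of type $o$ normalize to the same tree, as one sees by interpreting $o$ as the set $\Tree\Gamma$.

\begin{definition}[\cite{DNP26,NV25}]
A \emph{$\lambda$-transducer} $\cA$ consists of a \emph{memory type} $A$, a closed term $T_\sigma:A\multimap\dots\multimap A\multimap A$ with $\rank(\sigma)$ arguments for each $\sigma\in\Sigma$, and a closed term $U:A\multimap o$. Put $T_{\sigma(t_1,\dots,t_k)}=T_\sigma\,T_{t_1}\dots T_{t_k}$. Then $\sem\cA(t)$ is the normal form of $U\,T_t$. The transducer is \emph{affine} if $U$ and all $T_\sigma$ are.
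\end{definition}

\begin{example}\label{ex:running}
Let $a$ have rank $2$ and $b$ rank $0$. Take $A=o\multimap o$ and
\[ T_a=\lambda z_1.\,\lambda z_2.\,\lambda y.\,z_1\,(z_2\,y)\qquad T_b=\lambda y.\,a\pp{y,y}\qquad U=\lambda z_1.\,z_1\,b. \]
This affine transducer maps a tree with $n$ leaves to the perfect binary tree of height $n$.
\end{example}

All our comparisons between machines and terms use the next claim. It follows by induction on the finite tree of runs, from the leaves up.

\begin{claim}\label{clm:readback}
Consider a tree-generating machine with no infinite or stuck run. Attach a closed term $V_r:o$ to each run $r$. Suppose that $V_r$ is always $\beta$-equal to the result of the next step, with each configuration leaf replaced by the term attached to the corresponding extension of $r$. Then the term attached to the initial run normalizes to the output.
\end{claim}

\section{Actors: from messages to head moves}\label{sec:actors}

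We recall the model from~\cite[\S6]{DNP26}, which originates in~\cite{CM19}. Each type has finite sets of incoming and outgoing messages, where $+$ is disjoint union:
\begin{align*}
\IM(o)&=\{\bullet\} & \OM(o)&=\varnothing\\
\IM(A\multimap B)&=\OM(A)+\IM(B) & \OM(A\multimap B)&=\IM(A)+\OM(B)\\
\IM(A\with B)&=\IM(A)+\IM(B) & \OM(A\with B)&=\OM(A)+\OM(B).
\end{align*}

\begin{definition}
An \emph{actor} of type $A$ has finitely many states, each \emph{passive} or \emph{active}, and a passive initial state. Its transitions are deterministic and may be undefined.
\begin{itemize}
\item In a passive state, it can receive a message of $\IM(A)$ and enter an active state.
\item In an active state, it either changes to another active state, or outputs $\gamma(q_1,\dots,q_k)$ with active states $q_i$, or sends a message of $\OM(A)$ and enters a passive state.
\end{itemize}
It is \emph{weight-reducing} if its states can be given weights that strictly decrease at receptions and do not increase at other transitions.

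For $\alpha:A$ and $\beta:A\multimap B$, the actor $\beta(\alpha):B$ runs on pairs of states, at most one of which is active. A message on $A$ sent by one component is received by the other in the same step. The messages of $\beta$ on $B$ are those of $\beta(\alpha)$.

An \emph{actor-based transducer} consists of a type $A$, actors $\beta_\sigma:A\multimap\dots\multimap A\multimap A$ with $\rank(\sigma)$ arguments, and an actor $\beta_\out:A\multimap o$. Put $\alpha_{\sigma(t_1,\dots,t_k)}=\beta_\sigma(\alpha_{t_1})\dots(\alpha_{t_k})$. The output on $t$ is the tree generated by $\beta_\out(\alpha_t)$ after receiving $\bullet$. The transducer is weight-reducing if all its actors are.
\end{definition}

Unfolding the applications gives the following picture. Each node labeled $\sigma$, including $\star$, carries a copy of $\beta_\sigma$. Exactly one node is active, initially $\star$. A message crosses one edge and activates its recipient, which knows the direction it came from. The messages going down are those of $\IM(A)$, and the messages going up are those of $\OM(A)$.

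We call such a system a \emph{network} when the sets of states and messages are arbitrary, possibly infinite. A network with finitely many states and a finite nonempty set $X$ of messages is an actor-based transducer: take $A=o^{\with X}\multimap o^{\with X}$, for which $\IM(A)\cong X\cong\OM(A)$.

\begin{lemma}\label{lem:actor-thm}
For every weight-reducing actor-based transducer, some $\THM$ agrees with it on all inputs where it is defined.
\end{lemma}
\begin{proof}
The head follows the messages between nodes of $t$. The states are the messages and a fresh $q_{init}$. When the head leaves a node, it writes there the passive state of that node and the direction of departure. At the root it also writes the passive state of $\star$, which marks the root. The symbol $\top$ stands for initial states.

Since $t$ is a tree, the head enters a node from the direction in which it last left that node, or from above if the memory is $\top$. So the machine knows enough to deliver the message that it carries. In state $q_{init}$ it delivers $\bullet$ to $\star$. Now unfold the computation of the network until every branch has ended or sends a message from the current node to another node of~$t$. At the root, this includes the steps of $\star$. The result depends only on the current state, label and memory symbol. If it is a finite tree, take it as the transition, with each pending message turned into a move. If the unfolding is infinite or gets stuck, leave the transition undefined. This last case is never reached on an input where the network has an output.

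The passive states in which a node receives its successive messages have decreasing weights, so they are distinct. Hence each node is visited $O(1)$ times.
\end{proof}

\section{Affine $\lambda$-transducers and their networks}

This section proves the two remaining implications of Theorem~\ref{thm:main}.

\subsection{$\lambda$-transducers to actors: passing names}\label{sec:names}

Let $\cA$ be a $\lambda$-transducer, not necessarily affine. We make its terms long and write
\[ T_\sigma=\lambda z_1\dots\lambda z_{\rank(\sigma)}.\,N_\sigma\qquad\qquad U=\lambda z_1.\,N_\out. \]
A \emph{name} is a typed variable $\nm dj$, where $d$ is a direction and $j\geqslant1$. A \emph{store} is a finite list $E=E_1,E_2,\dots$ of long terms, its \emph{entries}, whose free variables are names. At a node $u$, the name $\nm dj$ \emph{refers to} the $j$-th entry in the store of $ud$.

\begin{definition}\label{def:network}
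In the \emph{network of $\cA$}, a passive state is a store. An active state $(E,R)$ also has a long \emph{running term} $R:o$. A node labeled $\sigma\in\Sigma$ starts with the single entry $N_\sigma[z_i\leftarrow\nm i1\ \forall i]$. The node $\star$ starts with an empty store, and on receiving $\bullet$ it runs $N_\out[z_1\leftarrow\nm11]$. The other transitions are as follows.
\begin{description}
\item[Output.] The state $(E,\gamma\pp{R_1,\dots,R_k})$ yields $\gamma((E,R_1),\dots,(E,R_k))$.
\item[Send.] In state $(E,\nm dj\,e_1\dots e_n)$, append to $E$ those $e_i$ that are terms. Send $(j;a_1\dots a_n)$ in direction $d$, where $a_i$ is the position at which $e_i$ was stored, or $e_i$ itself if it is a projection.
\item[Receive.] On receiving $(j;\vec a)$ from direction $c$ with store $E$, enter $(E,E_j\mathbin{@}\vec a)$, where
\[
(\lambda x.\,N)\mathbin{@}p\,\vec a=N[x\leftarrow\nm cp]\mathbin{@}\vec a\qquad
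\pp{N_1,N_2}\mathbin{@}\pi_i\,\vec a=N_i\mathbin{@}\vec a\qquad
R\mathbin{@}\varepsilon=R.
\]
\end{description}
\end{definition}

\begin{example}
Run Example~\ref{ex:running} on $a(b,b)$. The node $\star$ stores $b$ and calls the root, which runs $\nm11\,(\nm21\,\nm\up1)$. The root stores $\nm21\,\nm\up1$ at position $2$ and sends $(1;2)$ to the left leaf. That leaf runs $a\pp{\nm\up2,\nm\up2}$, so it outputs $a$, and both processes call the second entry of the root. In each of them, the root stores $\nm\up1$ at position $3$ and sends $(1;3)$ to the right leaf. Thus the right leaf never holds a name for an entry of $\star$: it reaches $b$ through its parent.
\end{example}

\begin{lemma}\label{lem:sound}
No run of the network gets stuck. If its runs on $t$ are finite, it outputs $\sem\cA(t)$.
\end{lemma}
\begin{proof}
Every name refers to an existing entry of the same type. This holds initially and is preserved by the transitions. A long term of arrow type is an abstraction, and a long term of product type is a pair. Since the calling term has type $o$, it follows that $E_j\mathbin{@}\vec a$ is defined, and is a long term of type $o$.

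For a term $N$ held at a node, let $\widehat N$ be the closed term obtained by replacing each name by $\widehat{N'}$, where $N'$ is the entry to which it refers. This recursion is well founded: initial entries refer to initial entries of children, and other entries refer to older ones. As entries are never modified, $\widehat N$ does not change along a run.

Attach to a run the term $\widehat R$, where $R$ is its last running term. Initially $\widehat R=_\beta U\,T_t$. The condition of Claim~\ref{clm:readback} is an identity for an output step. For a message, let $E$ be the store of the recipient and put $\widehat{\pi_i}=\pi_i$. Each recursive clause of $@$ is one $\beta$-step, so
\[ \widehat R\;=\;\widehat{E_j}\,\widehat{e_1}\dots\widehat{e_n}\;\to_\beta^*\;\widehat{E_j\mathbin{@}\vec a}.\qedhere \]
\end{proof}

We say that $\cA$ is \emph{bounded} on $L$ if, in the runs of its network on inputs from $L$, each edge is crossed by $O(1)$ messages. The next lemma is the only place where this direction uses affineness.

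\begin{lemma}\label{lem:affine}
If $\cA$ is affine, a node labeled $\sigma\in\Sigma\cup\{\out\}$ sends at most $|N_\sigma|$ messages in any run, where $|N_\sigma|$ is the size of the syntax tree. In particular $\cA$ is bounded on all inputs.
\end{lemma}
\begin{proof}
Call an entry \emph{used} once a message has called it. The \emph{live} terms are the running term and the unused entries. We claim that throughout a run:
\begin{quote}
live terms are affine, they refer only to unused entries, and no two of them refer to the same entry.
\end{quote}
This holds initially. An output step only replaces the running term by a subterm. Consider a message sent from the running term $x\,e_1\dots e_n$, where $x$ refers to an entry $N$. By the invariant, $N$ is unused and no other live term refers to it. By affineness, no name occurs in two of $x,e_1,\dots,e_n$. The step changes the live terms in two ways.
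\begin{itemize}
\item At the sender, $x\,e_1\dots e_n$ is replaced by those $e_i$ that are terms. They inherit disjoint sets of names, and the reference to $N$ disappears.
\item At the recipient, $N$ is replaced by one of its subterms, in which distinct formerly bound variables are renamed to the names of distinct new entries.
\end{itemize}
So the invariant is preserved. This description also shows that the total size of the live terms at a given node never increases, and strictly decreases whenever that node sends a message. Its initial value is $|N_\sigma|$.
\end{proof}

\begin{lemma}\label{lem:finite}
If $\cA$ is bounded on $L$, then some weight-reducing actor-based transducer, and hence some $\THM$, agrees with $\cA$ on $L$.
\end{lemma}
\begin{proof}
Consider the runs on inputs from $L$. Each node sends and receives at most $K$ messages, for some constant $K$. Output steps shrink the running term, so these runs are finite, and the output is correct by Lemma~\ref{lem:sound}.

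Every term held at a node labeled $\sigma$ is a subterm of $N_\sigma$ with its free variables renamed. So each message has length $O(1)$ and creates $O(1)$ entries, and stores have length $O(1)$. These bounds leave finitely many names, terms, states and messages. Restrict the network to them. Finally, add to each state a counter that starts at $K$ and is decremented at each reception, with reception undefined at $0$. The counter is the required weight. Lemma~\ref{lem:actor-thm} gives the $\THM$.
\end{proof}

\subsection{$\THM$s to $\lambda$-transducers: symmetric continuations}\label{sec:cps}

The part of the input lying beyond an edge is represented by a function. To cross the edge, the machine calls this function and passes the part it leaves behind as the argument. The type records how many crossings remain.

\begin{lemma}\label{lem:cps}
If a $\uTHM$ $\cH$ is defined and bounded-visit on $L$, then some affine $\lambda$-transducer agrees with it on $L$.
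\end{lemma}
\begin{proof}
Let $K\geqslant1$ bound the visits, and let $\gamma_0$ be an output letter of rank $0$. Put $B_0=o$ and $B_{n+1}=B_n\multimap o^{\with Q}$. For $\sigma\in\Sigma$, $m\in M$ and a vector $\vec n$ of natural numbers indexed by the directions at $\sigma$, we define a term $W_{\sigma,m,\vec n}:o^{\with Q}$ with free variables among the $z_d:B_{n_d}$. The definition is by induction on $\sum_d n_d$:
\[
W_{\sigma,m,\vec n}=\Bigl\langle\,\delta(q,\sigma,m)\bigl[(q',m',d)\leftarrow\pi_{q'}\bigl(z_d\,(\lambda z_d.\,W_{\sigma,m',\vec n-2\cdot\one_d})\bigr)\bigr]\Bigm| q\in Q\,\Bigr\rangle.
\]
Here $\one_d$ is the unit vector at $d$. Undefined transitions, and leaves with $n_d<2$, are replaced by $\gamma_0$. The inner $z_d$ has type $B_{n_d-2}$, so the abstraction has the type $B_{n_d-1}$ expected by the outer $z_d$. The term is affine because $z_d$ is not free in that abstraction.

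Let $\vec n_0$ have value $2K$ at $\up$ and $2K+1$ at the other directions. The transducer has memory type $B_{2K+1}$ and
\[
T_\sigma=\lambda z_1\dots\lambda z_{\rank(\sigma)}.\,\lambda z_\up.\,W_{\sigma,\top,\vec n_0}\qquad
U=\lambda z.\,\pi_{q_{init}}(z\,Z)\qquad Z=\lambda x.\,\pp{\gamma_0\mid q\in Q}.
\]

Consider a run on $t\in L$ ending in $(u,q,\mu)$. For a node $v$, put $W_v=W_{\lab_t(v),\mu(v),\vec n}$, where $\vec n$ is $\vec n_0$ minus $2\cdot\one_d$ for each departure so far from $v$ in direction $d$. A node is left at most $K$ times, so $n_d\geqslant2$ before every departure. Put $G_\star=Z$. For each node $v\neq u$ of $t$, with $d$ the direction from $v$ towards $u$, define
\[ G_v=\lambda z_d.\,W_v[z_c\leftarrow G_{vc}\ \forall c\neq d], \]
starting from the nodes farthest from $u$. Attach to the run the term
\[ V=\pi_q\bigl(W_u[z_c\leftarrow G_{uc}\ \forall c]\bigr). \]
These terms are well typed: on each edge of $t$, the counter at the end nearer to $u$ exceeds the other by one, and a crossing preserves this property.

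Initially $V=_\beta U\,T_t$. In general, $V$ reduces to $\delta(q,\lab_t(u),\mu(u))$ with each leaf $(q',m',d)$ replaced by $\pi_{q'}(G_{ud}\,G'_u)$, where primes on terms refer to the run extended by that leaf. We have $W'_v=W_v$ for $v\neq u$, and $G'_v=G_v$ for $v\notin\{u,ud\}$. Therefore
\begin{equation}\label{eq:cross}
\pi_{q'}(G_{ud}\,G'_u)\to_\beta V',
\end{equation}
and Claim~\ref{clm:readback} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:affine} and~\ref{lem:finite} give $(1)\Rightarrow(2)$. Lemma~\ref{lem:actor-thm} gives $(2)\Rightarrow(3)$. Lemma~\ref{lem:cps} gives $(3)\Rightarrow(1)$.
\end{proof}

The same lemmas give a fourth description of the class, which we use from now on.

\begin{corollary}\label{cor:bounded}
A total function is computed by a $\THM$ if and only if it is computed by a $\lambda$-transducer, affine or not, that is bounded on all inputs.
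\end{corollary}

\section{Composition properties}\label{sec:comp}

\subsection{Counting messages in a normal form}\label{sec:trace}

Let $\tau$ be a fresh unary output letter. Define \emph{wrappers} $\iota_A:A\multimap A$ by
\[
\iota_o=\tau\qquad
\iota_{A\multimap B}=\lambda f.\,\lambda x.\,\iota_B\,(f\,(\iota_A\,x))\qquad
\iota_{A\with B}=\lambda p.\,\pp{\iota_A\,(\pi_1\,p),\,\iota_B\,(\pi_2\,p)}.
\]
We write $\iota^n T$ for $T$ wrapped $n$ times, and set $\iota^n\pi_i=\pi_i$. Whenever $T\,e_1\dots e_k$ has type $o$,
\begin{equation}\label{eq:wrap}
(\iota^n T)\,e_1\dots e_k\;=_\beta\;\tau^n\bigl(T\,(\iota^n e_1)\dots(\iota^n e_k)\bigr).
\end{equation}
For $n=1$ this is an induction on the type of $T$, and the general case follows by iteration.

\begin{definition}
Let $\cA$ be a $\lambda$-transducer, $t$ an input and $w\colon\Dom(t)\to\N$. For a node $u$ of rank $k$, put $T^w_u=\iota^{w(u)}(T_{\lab_t(u)}\,T^w_{u1}\dots T^w_{uk})$. The \emph{trace} $\tr_\cA(t,w)$ is the normal form of $U\,T^w_\varepsilon$.
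\end{definition}

The trace does not change when the terms of $\cA$ are made long.

\begin{lemma}\label{lem:trace}
Let the network of $\cA$ additionally output $\tau^{w(u)}$ whenever a message crosses an edge $u$. Then its output on $t$ exists and equals $\tr_\cA(t,w)$.
\end{lemma}
\begin{proof}
Each entry can be referred to across only one edge. For an initial entry, this is the edge to the parent. For any other entry, it is the edge crossed by the message that created it. Modify the proof of Lemma~\ref{lem:sound} so that a name referring to $N'$ across an edge $u$ is replaced by $\iota^{w(u)}\widehat{N'}$. Initially $\widehat R=_\beta U\,T^w_\varepsilon$. For a message across an edge $u$ with $w(u)=n$, equation~\eqref{eq:wrap} gives
\[
\widehat R=(\iota^n\widehat{E_j})\,\widehat{e_1}\dots\widehat{e_k}
=_\beta\tau^n\bigl(\widehat{E_j}\,(\iota^n\widehat{e_1})\dots(\iota^n\widehat{e_k})\bigr)
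=_\beta\tau^n\bigl(\widehat{E_j\mathbin{@}\vec a}\bigr).
\]
The runs do not depend on $w$. When $w$ is constantly $1$, every step of a run exposes one more letter along a branch of the finite tree $\tr_\cA(t,w)$. So all runs are finite, and Claim~\ref{clm:readback} applies for every $w$.
\end{proof}

Let $\|s\|$ be the largest number of $\tau$'s on a branch of $s$. By the lemma,
\begin{equation}\label{eq:cost}
\|\tr_\cA(t,w)\|=\max_{\text{runs }r}\ \sum_{u\in\Dom(t)}w(u)\cdot(\text{number of messages of $r$ crossing the edge $u$}).
\end{equation}
Hence $\|\tr_\cA(t,w)\|$ is subadditive in $w$. Writing $\one_u$ and $\one_S$ for indicator functions, we also see that $\cA$ is bounded on $L$ if and only if $\|\tr_\cA(t,\one_u)\|=O(1)$ for $t\in L$ and $u\in\Dom(t)$. We need two stronger conditions. The transducer $\cA$ is:
\begin{description}
\item[narrow on $L$] if $\|\tr_\cA(t,\one_S)\|=O(1)$ for $t\in L$ and antichains $S$ of $t$;
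\item[globally bounded on $L$] if the whole tree $\tr_\cA(t,\one_u)$ has $O(1)$ occurrences of $\tau$, for $t\in L$ and $u\in\Dom(t)$.
\end{description}

\subsection{Composition by substitution}

\begin{proposition}\label{prop:comp}
Let $\cA,\cB$ be $\lambda$-transducers such that the output alphabet of $\cA$ is the input alphabet of $\cB$. Then $\sem\cB\circ\sem\cA$ is computed by a $\lambda$-transducer $\cC$ that is bounded on $L$ in each of the following cases:
\begin{enumerate}
\item $\cA$ is bounded on $L$ and $\cB$ is narrow on $\sem\cA(L)$;
\item $\cA$ is globally bounded on $L$ and $\cB$ is bounded on $\sem\cA(L)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cA$ have terms $T_\sigma,U$, and let $\cB$ have terms $T'_\gamma,U'$ and memory type $B$. Consider the simultaneous substitution $\theta$ given by
\[ o\leftarrow B\qquad \gamma\leftarrow\lambda p.\,T'_\gamma\,(\pi_1\,p)\dots(\pi_{\rank(\gamma)}\,p)\qquad\tau\leftarrow\iota_B, \]
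where $\gamma\leftarrow T'_\gamma$ in ranks $0$ and $1$. It preserves typing and $\beta$-equality. By induction on types, $\iota_A\theta=\iota_{A\theta}$ for every $A$. Let $\cC$ have the terms $T_\sigma\theta$ and $\lambda z.\,U'\,((U\theta)\,z)$.

Fix $t$ and $w$, and let $s=\sem\cA(t)$. By Lemma~\ref{lem:trace}, $\tr_\cA(t,w)$ is the tree $s$ with some number $w'(v)$ of $\tau$'s inserted just above each node $v$. The term defining $\tr_\cC(t,w)$ is $\beta$-equal to $U'\,((U\,T^w_\varepsilon)\theta)$, and hence to $U'\,(\tr_\cA(t,w)\theta)$. The latter reduces to the term defining $\tr_\cB(s,w')$. Thus
\[ \tr_\cC(t,w)=\tr_\cB(s,w'). \]
Taking $w=0$ shows that $\cC$ computes the composite. Now take $t\in L$ and $w=\one_u$.

In case~1, each branch of $\tr_\cA(t,w)$ has at most $K=O(1)$ letters $\tau$. Let $S_i$ be the set of nodes $v$ of $s$ such that one of the $\tau$'s inserted just above $v$ is the $i$-th on its path from the root. Each $S_i$ is an antichain, and $w'=\one_{S_1}+\dots+\one_{S_K}$. In case~2, $w'$ is a sum of $O(1)$ functions $\one_v$. In both cases, subadditivity gives $\|\tr_\cB(s,w')\|=O(1)$.
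\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}, item 1]
By Corollary~\ref{cor:bounded} and case~1 of Proposition~\ref{prop:comp}, it suffices to show that if $\cH$ is defined and narrow-visit on $L$, then the transducer $\cB$ of Lemma~\ref{lem:cps} is narrow on $L$.

Repeat the proof of that lemma with each $G_v$, including $G_\star$, wrapped in $\iota^{w(e)}$, where $e$ is the edge from $v$ towards the head. By~\eqref{eq:wrap}, initially $U\,T^w_\varepsilon=_\beta\tau^{w(\varepsilon)}(V)$. For a move across an edge $e$ with $w(e)=n$, write $G_{ud}=\iota^nX$ and $G'_u=\iota^nY$. The corresponding leaf of the reduct of $V$ is $\pi_{q'}((\iota^nX)\,Y)$, and~\eqref{eq:cross} becomes
\[ \pi_{q'}((\iota^nX)\,Y)=_\beta\tau^n\bigl(\pi_{q'}(X\,G'_u)\bigr)=_\beta\tau^n(V'). \]
So $\tr_\cB(t,w)$ is the output of $\cH$ with $\tau^{w(\varepsilon)}$ added at the start and $\tau^{w(e)}$ added at each move across an edge $e$. A move across an edge $v\in S$ starts or ends at $v$. Hence $\|\tr_\cB(t,\one_S)\|$ is at most one plus twice the largest number of visits at $S$.
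\end{proof}

\section{Macro tree transducers}\label{sec:mtt}

\subsection{Lookahead}

A deterministic bottom-up tree automaton defines a \emph{lookahead relabeling} $\cR$. It replaces each label $\sigma$ by $(\sigma,p_1,\dots,p_k)$, where the $p_i$ are the states reached at the children. The second half of the next proof is the reflection construction of Salvati and Walukiewicz~\cite{SW15}, written with additive tuples so that it preserves affineness.

\begin{lemma}\label{lem:relabel}
Let $\cH$ be a $\THM$ and $\cR$ a lookahead relabeling.
\begin{enumerate}
\item If $\cH$ is defined on the range of $\cR$, then $\sem\cH\circ\cR$ is computed by a $\THM$.
\item If $\sem\cH$ is total, then $\cR\circ\sem\cH$ is computed by a $\THM$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item~1, mark the root, write the new labels in memory during one depth-first traversal, and then run $\cH$.

For item~2, take an affine $\lambda$-transducer for $\sem\cH$. Interpret $o$ as the set $P$ of states of the automaton, $\with$ as product, $\multimap$ as the set of all functions, and letters as their transition functions. Each type $A$ denotes a finite set $P_A$. Under a valuation $\rho$ of its free variables, a term $T:A$ has a $\beta$-invariant value $\val_\rho(T)\in P_A$. Translate types by
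\[ o^*=o\qquad (A\with B)^*=A^*\with B^*\qquad (A\multimap B)^*=(A^*\multimap B^*)^{\with P_A}. \]
Translate $T:A$ to $T^\rho:A^*$ by leaving variables and letters of rank $0$ unchanged, commuting with pairs and projections, and setting
\begin{gather*}
(\lambda x.\,T)^\rho=\pp{\lambda x.\,T^{\rho[x\mapsto a]}\mid a\in P_A}\quad\text{for }x:A,\\
(T\,V)^\rho=(\pi_{\val_\rho(V)}\,T^\rho)\,V^\rho,\qquad
\gamma^\rho=\pp{(\gamma,\vec p)\mid\vec p\in P^{\rank(\gamma)}}.
\end{gather*}
For closed terms we write $T^*$. The translation preserves free variables and affineness. Induction on $T$ gives $(T[x\leftarrow V])^\rho=T^{\rho[x\mapsto\val_\rho(V)]}[x\leftarrow V^\rho]$, so it also preserves $\beta$-equality. For a tree $s$ we have $s^*=_\beta\cR(s)$. Consequently,
\[
\cR(\sem\cH(t))=_\beta(\pi_{\val(T_t)}\,U^*)\,T_t^*
\qquad\text{and}\qquad
T^*_{\sigma(t_1,\dots,t_k)}=_\beta T_{\sigma,\vec a}\,T^*_{t_1}\dots T^*_{t_k},
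\]
where $a_i=\val(T_{t_i})$ and $T_{\sigma,\vec a}=\lambda\vec z.\,(T_\sigma\,\vec z)^{[\vec z\mapsto\vec a]}$.

The map $t\mapsto\val(T_t)$ is computed by a bottom-up automaton with transitions $\val(T_\sigma)$. Let $\cR'$ be its relabeling. For each value $a$, the terms $T_{\sigma,\vec a}$ and $\pi_a\,U^*$ form an affine $\lambda$-transducer, which is equivalent to a $\THM$ $\cH_a$. We have shown that $\cR(\sem\cH(t))=\sem{\cH_a}(\cR'(t))$ for $a=\val(T_t)$. The traversal of item~1 computes both $\cR'(t)$ and $a$, and can then start $\cH_a$.
\end{proof}

\subsection{MTTs as $\lambda$-transducers}

A (total deterministic) $\mtt$ $\cM$ has a finite ranked set of states, an initial state $q_{init}$ of rank~$0$, and for each state $q$ and letter $\sigma$ one rule
\[ \pp{q,\sigma(x_1,\dots,x_k)}(y_1,\dots,y_{\rank(q)})\to\mathsf{RHS}(q,\sigma). \]
The right-hand side is a tree built from output letters, \emph{calls} $\pp{q',x_i}$ of rank $\rank(q')$, and \emph{parameters} $y_j$. Rewriting $\pp{q,t}(\vec y)$ to normal form gives a tree $\cM_q(t)$, and $\sem\cM=\cM_{q_{init}}$. For an antichain $S$ of $t$, let $\cM(t,S)$ be the result of rewriting $\pp{q_{init},t}$ while leaving the calls $\pp{q,u}$ on nodes $u\in S$ unexpanded. Their arguments are still rewritten.

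The following are published results. We state them with regular lookahead expressed as a relabeling.

\begin{theorem}\label{thm:nf}
In each case below, the total function $f$ can be written $\sem\cM\circ\cR$, for an $\mtt$ $\cM$ and a lookahead relabeling $\cR$, so that the stated bound holds for all $t$ in the range of $\cR$, all nodes $u$ and all antichains $S$ of $t$.
\begin{description}
\item[Finite nesting~{\cite[\S4]{GMNP24}}.] If $f$ is computed by an $\mtt$ and has linear size-to-height increase: each branch of $\cM(t,\{u\})$ has $O(1)$ calls.
\item[Finite yield nesting~{\cite[\S4]{GMNP24}}.] If $f$ is computed by an $\mtt$ and has linear height increase: each branch of $\cM(t,S)$ has $O(1)$ calls.
\item[Finite copying~\cite{EM99}.] If $f$ is an $\mso$ transduction: $\cM(t,\{u\})$ has $O(1)$ calls in total, and each parameter occurs $O(1)$ times in each $\cM_q(t)$.
\end{description}
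\end{theorem}

We view $\cM$ as a $\lambda$-transducer, in general not affine, with
\[ T_\sigma=\lambda\vec x.\,\pp{\lambda\vec y.\,\mathsf{RHS}(q,\sigma)\mid q}\qquad\qquad U=\lambda x.\,\pi_{q_{init}}\,x, \]
reading $\pp{q',x_i}(s_1,\dots,s_n)$ as $(\pi_{q'}\,x_i)\,s_1\dots s_n$. By induction on $t$, we have $\pi_q\,T_t=_\beta\lambda\vec y.\,\cM_q(t)$.

\begin{lemma}\label{lem:mtt}
In the three cases of Theorem~\ref{thm:nf}, this $\lambda$-transducer is respectively bounded, narrow and globally bounded on the range of $\cR$.
\end{lemma}
\begin{proof}
If the subterms of $U\,T_t$ at the nodes of $S$ are replaced by variables, its normal form is $\cM(t,S)$. Substitute $\iota\,T_{t|_u}$ for the variable at each $u\in S$. By~\eqref{eq:wrap}, $\tr_\cM(t,\one_S)$ is obtained from $\cM(t,S)$ by expanding every call according to
\[ \pp{q,u}(s_1,\dots,s_n)\;\mapsto\;\tau\bigl(\cM_q(t|_u)[y_j\leftarrow\tau(s_j)\ \forall j]\bigr). \]
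A branch of the result follows a path from the root of $\cM(t,S)$, and has at most two $\tau$'s for each call on that path. This settles the first two cases.

In the third case, let $K\geqslant1$ be a common value for the two bounds, and let $r$ be the largest rank of a state. The range of $\cR$ is closed under subtrees, so each call produces at most $1+rK$ letters $\tau$. The calls above it copy them at most $K^K$ times. The total is at most $K^{K+1}(1+rK)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}, items 2--4]
Write the given $\mtt$ or $\mso$ transduction as $\sem\cM\circ\cR$ by Theorem~\ref{thm:nf}, let $L$ be the range of $\cR$, and apply Lemma~\ref{lem:mtt}. Let $h$ be a total function computed by a $\THM$.

For item~2, $\cM$ is bounded on $L$. Apply Lemma~\ref{lem:finite} and Lemma~\ref{lem:relabel}(1).

For item~3, $\cR\circ h$ is computed by a bounded $\lambda$-transducer, by Lemma~\ref{lem:relabel}(2) and Corollary~\ref{cor:bounded}. Its range is contained in $L$, where $\cM$ is narrow. Apply case~1 of Proposition~\ref{prop:comp} and Corollary~\ref{cor:bounded}.

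For item~4, $\cM$ is globally bounded on $L$, and $h$ is computed by a bounded $\lambda$-transducer. By case~2 of Proposition~\ref{prop:comp}, some $\lambda$-transducer for $h\circ\sem\cM$ is bounded on $L$. Conclude as for item~2.
\end{proof}

\section{Inclusion in MSO set interpretations}\label{sec:msosi}

An \emph{$\mso$ set interpretation}~\cite{CL07} represents output nodes by tuples, of fixed length, of sets of input nodes. It uses $\mso$ formulas to define which tuples are nodes with a given label, and to define the child and ancestor relations. The proof below is the crossing-sequence argument of~\cite[\S5]{DNP26}.

\begin{proof}[Proof of Theorem~\ref{thm:closure}, item 5]
An output node of a $\THM$ corresponds to a unique run $C_0,\dots,C_n$ together with a $\Gamma$-labeled position $p_n$ in the transition applied at $C_n$. For $i<n$, let $p_i$ be the position of the leaf selected in the transition applied at $C_i$. The \emph{record} of $C_i$ consists of its state, the memory symbol read, $p_i$, and a pointer to the record of $C_{i-1}$ if $i>0$. Give each input node the chronological list of the records of its visits. A pointer is then a direction and an index in a list. The lists have bounded length, so they range over a finite set, and this labeling is a tuple of sets.

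A labeling by such lists encodes an output node exactly when the following hold.
\begin{itemize}
\item The pointers arrange all records in one sequence, which respects the order of each list and begins at the root in state $q_{init}$.
\item In every record but the last, $p$ designates a leaf $(q',m',d)$ of the applicable transition, and the next record has state $q'$ and lies in direction $d$. In the last record, $p$ designates an output letter, which is the label of the encoded node.
\item The symbol read is $\top$ in the first record of each list. In any other record, it is the symbol written by the preceding record of that list.
\end{itemize}
These conditions are expressible in $\mso$, using transitive closure for the first. One code is an ancestor of another if and only if each of its records appears at the same place in the other, except that the position $p$ of its last record may be extended. Its $i$-th child is its least descendant in which $p$ is extended by a word beginning with $i$. Both relations are $\mso$-definable.
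\end{proof}

\section{Future work}

Corollary~\ref{cor:bounded} replaces affineness by a semantic condition on simply typed transducers. It would be useful to have an algorithm that tests this condition, as~\cite{GMNP24} does for finite nesting. We would also like to know whether every function of linear size-to-height increase that is computed by a $\lambda$-transducer is computed by a bounded one.

\end{document}
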